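\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vor}{Vor}
\DeclareMathOperator{\del}{Del}
\DeclareMathOperator{\wit}{Wit}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\title{Convexity is enough to show that\\ the witness complex reconstructs a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the main structural theorem of
Boissonnat, Dyer, Ghosh and Oudot: for a dense sample of a submanifold of
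Euclidean space and a stable weight assignment, the weighted witness complex
equals the tangential Delaunay complex and is a faithful reconstruction of the
submanifold. The proof uses elementary convexity and Federer's basic facts
about the reach, and it quotes no triangulation theorem. It works under weaker
sampling conditions than the original, and the homeomorphism requires no
additional smallness assumption.
\end{abstract}

\section{Introduction}

We revisit the theorem that justifies the reconstruction of an
$m$-dimensional submanifold $\M\subset\R^d$ from interpoint distances. The
reconstruction is the witness complex of de Silva and Carlsson~\cite{dSC04},
which is built on a set $L$ of landmarks by comparing their distances to the
points of a denser sample $W$.

De Silva~\cite{dS08} proved that the witness complex is contained in the
Delaunay complex of $L$. Attali, Edelsbrunner and Mileyko~\cite{AEM07} related
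it to the restricted Delaunay complex of curves and surfaces. In higher
dimensions density alone is not sufficient, and Boissonnat, Guibas and
Oudot~\cite{BGO09} put weights on the landmarks. Boissonnat, Dyer, Ghosh and
Oudot~\cite{BDGO17} then showed how to compute \emph{stable} weights from
distances. Their main structural theorem states that, with such weights, the
witness complex is the tangential Delaunay complex and reconstructs $\M$
faithfully. A version for the flat torus appears in~\cite{BDG15}.

The proof in~\cite{BDGO17} bounds the angles between simplices and tangent
spaces, walks through Voronoi faces of decreasing dimension, and establishes
that almost normal flats intersect $\M$. For the homeomorphism it quotes
Boissonnat and Ghosh~\cite{BG14}, whose argument adapts Whitney's
triangulation proof and was later refined in~\cite{BDGW23}. Attali and
Lieutier~\cite{AL22} found a more direct route to a homeomorphism for a
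different complex, the flat Delaunay complex. They ask local triangulations to
agree at all points of a simplex, not just at its vertices, and they obtain
this agreement from estimates on the distortion of projections. The recent
triangulation results of Shewchuk~\cite{She26} and Khoury~\cite{Kho26} concern
restricted Delaunay complexes of surfaces in $\R^3$.

\subsection*{Our contributions}

We prove the theorem of~\cite{BDGO17} in full, homeomorphism included, without
any of the angle, walking, intersection or distortion arguments above. The
proof introduces one auxiliary complex, the Delaunay complex $\D$ restricted
to a thin tube around $\M$, and rests on one fact about it
(Lemma~\ref{lem:key}): \emph{a simplex of $\D$ is power protected on every
nearby tangent space}. This fact comes from Carath\'eodory's theorem, applied
to a Voronoi cell in the tangent space. It identifies $\D$ with both the
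witness complex and the tangential complex. It also reduces the injectivity of
the projection onto $\M$ to a single identity, while surjectivity follows by
maximizing a concave function.

Several ingredients are borrowed. From~\cite{BDGO17} we take the ideas of
raising one weight to obtain protection, of averaging Voronoi vertices to
protect faces, and of finding witnesses near protected centres. That small
$(m+1)$-simplices on $\M$ are thin goes back to~\cite{CDR05,BG14}, and
Lemma~\ref{lem:desilva} is de Silva's. Using all nearby tangent spaces is in
the spirit of~\cite{AL22}. The two convexity arguments of
Section~\ref{sec:homeo} adapt the classical duality between power diagrams and
convex polyhedra~\cite{Aur87}. We prove every one of these ingredients in the
form in which it is used.

\section{Definitions and preliminaries}

\subsection{General notations}

We write $B(c,a)$ and $\overline B(c,a)$ for open and closed Euclidean balls.
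A set $Y\subseteq X$ is an \emph{$\e$-sample} of $X$ if $\dist(x,Y)\le\e$ for
all $x\in X$. It is a \emph{$\lambda$-net} of $X$ if it is a $\lambda$-sample
whose points are pairwise at distance at least $\lambda$. Projections onto
flats are always orthogonal.

\subsection{Simplices}

A $j$-simplex $\sigma$ is a set of $j+1$ points, and its faces are its
nonempty subsets. Let $\Delta(\sigma)$ be its diameter and
$D(p,\sigma)=\dist(p,\aff(\sigma\setminus\{p\}))$ the altitude of the vertex
$p$. The \emph{thickness} of $\sigma$ is
\[
 \Upsilon(\sigma)=\min_{p\in\sigma}\frac{D(p,\sigma)}{j\,\Delta(\sigma)},
\]
with $\Upsilon(\sigma)=1$ when $j=0$. Given $0<\Gamma_0<1$, a simplex is
\emph{$\Gamma_0$-good} if each of its $j$-faces has thickness at least
$\Gamma_0^j$, for every $j$. A \emph{$\Gamma_0$-sliver} is a simplex that is
not good although all its proper faces are. Vertices and edges are good, and a
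simplex that is not good has a sliver among its faces.

\subsection{Weighted points and Voronoi faces}

Let $L\subset\R^d$ be finite and let $\varpi:L\to[0,\infty)$ be a weight
assignment. Its \emph{relative amplitude} is
$\widetilde\varpi=\max_{p\ne q}\varpi(p)/\norm{p-q}$. For $p\in L$ and
$c\in\R^d$, put
\[
 f_p(c)=\norm{c-p}^2-\varpi(p)^2,\qquad
 f(c)=\min_{p\in L}f_p(c),\qquad
 g_p(c)=f_p(c)-f(c)\ge0 .
\]
We call $f_p(c)$ the \emph{power} of $p$ at $c$. Each difference $f_q-f_p$ is
an affine function with gradient $2(p-q)$. The landmarks of minimal and of
almost minimal power are
\[
 S(c)=\{p\in L: g_p(c)=0\},\qquad S_u(c)=\{p\in L: g_p(c)\le u\}.
\]
The \emph{Voronoi face} of a simplex $\sigma\subseteq L$ is the convex set
$\vor_\varpi(\sigma)=\{c:\sigma\subseteq S(c)\}$.

\subsection{Manifolds and reach}

Throughout, $\M$ is a smooth compact submanifold of $\R^d$ without boundary,
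of dimension $m\ge1$ and reach $R>0$. Let $T_x$ be its affine tangent space at
$x$, and let $\pi$ be the closest-point projection onto $\M$. We use three
standard facts, valid for every $x\in\M$.
\begin{description}
\item[R1.] If $y\in\M$, then $\dist(y,T_x)\le\norm{y-x}^2/(2R)$.
\item[R2.] If $z\in T_x$, then $\dist(z,\M)\le\norm{z-x}^2/(2R)$.
\item[R3.] The map $\pi$ is well defined and continuous on
 $\{y:\dist(y,\M)<R\}$. If $\norm{y-x}<R$, then $\pi(y)=x$ if and only if
 $y-x$ is orthogonal to $T_x$.
\end{description}
R1 and R3 are due to Federer~\cite[Theorems 4.8 and 4.18]{Fed59}. For R2, let
$\gamma$ be the unit-speed geodesic that leaves $x$ in the direction of $z$.
Its acceleration is normal to $\M$, so R1, applied to nearby points of
$\gamma$, gives $\norm{\gamma''}\le1/R$. By Taylor's formula,
$\norm{\gamma(\ell)-z}\le\ell^2/(2R)$ for $\ell=\norm{z-x}$.

\subsection{Witness, cocone and tangential complexes}

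Let $L\subseteq W\subseteq\M$. A point $w$ is a \emph{witness} of
$\sigma\subseteq L$ if $f_p(w)\le f_q(w)$ for all $p\in\sigma$ and
$q\in L\setminus\sigma$. A simplex $\sigma\subseteq L$ belongs to
\begin{itemize}
\item the \emph{witness complex} $\wit_\varpi(L,W)$ if each of its faces has a
 witness in $W$;
\item the \emph{tangential complex} $\del_\varpi(L,T\M)$ if
 $\vor_\varpi(\sigma)$ meets $T_p$ for some $p\in\sigma$;
\item the \emph{cocone complex} $\mathrm K_\varpi(L)$ if there are
 $p\in\sigma$ and $c\in\vor_\varpi(\sigma)$ such that the segment $pc$ makes
 an angle of at most $\pi/32$ with $T_p$.
\end{itemize}
The next lemma is de Silva's weak witness theorem~\cite{dS08}. For
completeness we include the known proof by sliding a witness;
see~\cite{AEM07}.

\begin{lem}[Weak witnesses]\label{lem:desilva}
If a convex set $C$ contains a witness of every face of $\sigma$, then $C$
meets $\vor_\varpi(\sigma)$.
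\end{lem}

\begin{proof}
We use induction on $\#\sigma$. Choose a witness $w\in C$ of $\sigma$ for
which the set $\tau$ of vertices of $\sigma$ of largest power at $w$ is as
large as possible. If $\tau=\sigma$, then $w\in\vor_\varpi(\sigma)$. Otherwise
induction provides $c\in C\cap\vor_\varpi(\tau)$. Differences of powers are
affine. Hence, along the segment from $w$ to $c$, the vertices of $\tau$ have
a common power, which is at most the power of any landmark outside $\sigma$.
The vertices of $\sigma\setminus\tau$ are below this common value at $w$, and
are not below it at $c$. The first point at which one of them reaches it is a
witness of $\sigma$ with a larger $\tau$, a contradiction.
\end{proof}

\section{Power protection on a flat}

A simplex $\sigma$ is \emph{$u$-power protected} at $c$ if
$S(c)=S_u(c)=\sigma$.

Fix an $m$-flat $T$ and a landmark $p$. The \emph{cell}
$P=\vor_\varpi(p)\cap T$ is the polyhedron of $T$ given by the inequalities
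$f_q-f_p\ge0$, $q\in L$. On $P$ each $g_q$ equals $f_q-f_p$, and is therefore
affine. At a vertex $v$ of $P$, the gradients in $T$ of the active constraints
span all directions of $T$. In other words,
\begin{equation}\label{eq:span}
 \text{the projection of $S(v)$ affinely spans $T$, and so }\#S(v)\ge m+1 .
\end{equation}
We say that the cell $P$ is \emph{$\delta^2$-protected} if it is bounded and
$\#S_{\delta^2}(v)\le m+1$ at each of its vertices. By~\eqref{eq:span}, this
forces $S(v)=S_{\delta^2}(v)$ to consist of $m+1$ points with affinely
independent projections.

The first part of the following lemma turns approximate ties between powers
into exact ones. The second part is the inheritance of protection
of~\cite{BDGO17}.

\begin{lem}[Protected cells]\label{lem:cell}
Let $P=\vor_\varpi(p)\cap T$ be $\delta^2$-protected and let
$t=\delta^2/(m+1)$.
\begin{enumerate}
\item For every $c\in P$ there is a vertex $v$ of $P$ with
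 $S_t(c)\subseteq S(v)$.
\item If $p\in\sigma$ and $\vor_\varpi(\sigma)$ meets $T$, then $\sigma$ is
 $t$-power protected at a point of $P$, and the vertices of $\sigma$ have
 affinely independent projections on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By Carath\'eodory's theorem, $c$ is a convex combination of at most $m+1$
vertices of $P$. One of them, $v$, has coefficient at least $1/(m+1)$. Since
$g_q$ is affine and nonnegative on $P$, we have $g_q(v)\le(m+1)g_q(c)$ for all
$q$. Thus $S_t(c)\subseteq S_{\delta^2}(v)=S(v)$.

2. The set $\vor_\varpi(\sigma)\cap T$ is a nonempty face of $P$, so it
contains a vertex $v$. Then $\sigma\subseteq S(v)$, which gives the
independence. The $m$ functions $f_q-f_p$, $q\in S(v)\setminus\{p\}$, are
affine coordinates on $T$, and near $v$ the cell $P$ is their nonnegative
orthant. For $q\in S(v)\setminus\sigma$, let $v_q$ be the other endpoint of the
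edge of $P$ that leaves $v$ along the axis of $q$. Then
$\sigma\subseteq S(v_q)$ and $q\notin S(v_q)$.

Let $c$ be the average of $v$ and the $v_q$, which are at most $m+1$ vertices.
If $q\in\sigma$, then $g_q$ vanishes at all of them, so $g_q(c)=0$. If
$q\notin\sigma$, then $g_q$ is positive at one of them, and so exceeds
$\delta^2$ there. Hence $g_q(c)>t$.
\end{proof}

\section{From stability to the witness complex}

\begin{definition}[Stable weights~\cite{BDGO17}]
Fix $\lambda,\delta_0>0$ and $0<\Gamma_0<1$. An \emph{elementary weight
perturbation} of $\varpi$ is an assignment $\xi$ obtained by adding a number
in $[0,\delta_0^2\lambda^2]$ to the squared weight of one landmark. We call
$\varpi$ \emph{stable} if no such $\xi$ has a $\Gamma_0$-sliver of dimension
at most $m+1$ in $\mathrm K_\xi(L)$.
\end{definition}

\begin{thm}\label{thm:main}
Let $W\subseteq\M$ be an $\e$-sample of $\M$, let $L$ be a $\lambda$-net of
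$W$, and let $\delta_0<\frac12$. Let $\varpi$ be a stable weight assignment
with $\widetilde\varpi<\frac12$. If
\begin{equation}\label{eq:hyp}
 \frac{\lambda}{R}\le\frac{\Gamma_0^{m+1}}{2}
 \qquad\text{and}\qquad
 20\,\frac{\e}{\lambda}+2560\,\frac{\lambda}{R}\le\frac{\delta_0^2}{m+1},
\end{equation}
then the following hold.
\begin{enumerate}
\item $\wit_\varpi(L,W)=\del_\varpi(L,T\M)$.
\item This complex is embedded in $\R^d$, and $\pi$ maps it homeomorphically
 onto $\M$.
\item It is a piecewise linear manifold, ambient isotopic to $\M$. Each of its
 simplices $\sigma$ is $\Gamma_0$-good, and for all $y\in\conv\sigma$,
 \[
  \norm{y-\pi(y)}\le\frac{16\lambda^2}{R},\qquad
  \sin\angle(\aff\sigma,T_{\pi(y)})\le\frac{25\lambda}{\Gamma_0^mR}.
 \]
\end{enumerate}
\end{thm}

\begin{remark}[On the original statement]
The theorem in~\cite[Section~4]{BDGO17} assumes $\delta_0<\alpha_0<\frac12$,
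$\widetilde\varpi\le(\alpha_0^2-\delta_0^2)^{1/2}$, a further inequality
between $\Gamma_0$, $\delta_0$ and $\alpha_0$ that we do not need, and
\[
 \lambda<\frac{R\,\min\{\Gamma_0^{2m+1},\delta_0^2\}}{2^{15}(m+1)},\qquad
 \e<\frac{\lambda}{24}\left(\frac{\delta_0^2}{m+1}-\frac{2^{15}\lambda}{R}\right).
\]
These two bounds imply the two inequalities of~\eqref{eq:hyp}, in that order.
The conclusion there is part~1 and, for $\lambda$ sufficiently small, a
homeomorphism and a close geometric approximation in the sense
of~\cite{BG14}. Parts~2 and~3 make the latter explicit.
\end{remark}

For the rest of the paper we work under the hypotheses of
Theorem~\ref{thm:main} and rescale so that $\lambda=1$. Put
\[
 \kappa=\frac1R,\qquad r=128\kappa,\qquad \delta=\delta_0,\qquad
 t=\frac{\delta^2}{m+1}.
\]
Then~\eqref{eq:hyp} gives
\begin{equation}\label{eq:norm}
 2\kappa\le\Gamma_0^{m+1},\qquad 20(\e+r)\le t<\tfrac18,\qquad
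 \e+r<\tfrac1{160}.
\end{equation}
We define a tube around $\M$ and the Delaunay complex restricted to it:
\[
 U=\{c:\dist(c,\M)\le r\},\qquad
 \D=\{\sigma:\vor_\varpi(\sigma)\cap U\ne\emptyset\}.
\]
Clearly $\D$ is closed under taking faces.

\subsection{Estimates in the tube}

\begin{lem}\label{lem:tube}
Let $x\in\M$.
\begin{enumerate}
\item $T_x\cap\overline B(x,16)\subseteq U$.
\item If $c\in U\cap\overline B(x,15)$, then $\dist(c,T_x)\le2r$.
\item If $X\subseteq\M\cap\overline B(x,a)$, then every point of $\conv X$ is
 within $a^2\kappa$ of $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is R2. Part 2 is R1 applied to $\pi(c)\in\overline B(x,16)$. In part~3,
a point of $\conv X$ is within $a^2\kappa/2$ of $T_x$ by R1. Its projection
lies in $\overline B(x,a)$, and so is within $a^2\kappa/2$ of $\M$ by R2.
\end{proof}

\begin{lem}\label{lem:power}
Let $c,c'\in U$.
\begin{enumerate}
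\item Every landmark $p$ has another landmark within distance $3$, and
 $\varpi(p)<\frac32$.
\item $-\frac94<f(c)<1.03$ and $S_{1/4}(c)\subset B(c,2)$. In particular the
 simplices of $\D$ have diameter less than $4$.
\item If $\norm{c-c'}\le1$ and $g_q(c)\le\frac14$, then
 $g_q(c')\le g_q(c)+10\norm{c-c'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each point of $U$ has a landmark within distance $r+\e+1<1.01$.

1. Apply this to a point of $T_p$ at distance $\frac32$ from $p$. We get a
landmark $q\ne p$ with $\norm{p-q}<3$, and $\varpi(p)<\frac12\norm{p-q}$.

2. The bounds on $f(c)$ are now immediate. For $q\in S_{1/4}(c)$ they give
$\norm{c-q}^2<1.03+\frac14+\frac94<4$.

3. Take $p\in S(c')$. Then $\norm{p-q}<5$ by part~2, so
\[
 g_q(c')=(f_q-f_p)(c')\le(f_q-f_p)(c)+10\norm{c-c'}
 \le g_q(c)+10\norm{c-c'}.\qedhere
\]
\end{proof}

\subsection{Protection on all nearby tangent spaces}

Stability enters the proof only through the following lemma.

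\begin{lem}[Few ties]\label{lem:gap}
If $c\in U$ and $q\in S_{\delta^2}(c)$, then $\tau=S(c)\cup\{q\}$ is
$\Gamma_0$-good and has at most $m+1$ vertices.
\end{lem}

\begin{proof}
Adding $g_q(c)$ to the squared weight of $q$ is an elementary weight
perturbation $\xi$, and $c\in\vor_\xi(\tau)$. By Lemma~\ref{lem:power}(2),
$\tau\subset B(c,2)$. Any face of $\tau$ of positive dimension has a vertex
$p$ with $\norm{c-p}\ge\frac12$. By Lemma~\ref{lem:tube}(2), the angle between
$pc$ and $T_p$ has sine at most $4r<\frac1{40}<\sin\frac{\pi}{32}$. So the
face belongs to $\mathrm K_\xi(L)$. By stability, $\tau$ has no sliver face of
dimension at most $m+1$, and hence all its faces of dimension at most $m+1$
are good.

It remains to exclude a face $\rho=\{p_0,\dots,p_{m+1}\}$. The projections
$p_i'$ of its vertices on $T_{p_0}$ are affinely dependent, say $\sum a_i=0$
and $\sum a_ip_i'=0$, where $a_j=\max_i|a_i|=1$. Using R1 and $p_0'=p_0$,
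\[
 D(p_j,\rho)\le\Bigl\lVert\sum a_ip_i\Bigr\rVert
 =\Bigl\lVert\sum a_i(p_i-p_i')\Bigr\rVert
 \le(m+1)\,\frac{\kappa\,\Delta(\rho)^2}{2}.
\]
Thus $\Upsilon(\rho)\le\kappa\Delta(\rho)/2<2\kappa\le\Gamma_0^{m+1}$, and
$\rho$ is not good.
\end{proof}

\begin{lem}\label{lem:bounded}
Let $x\in\M$. A cell $P=\vor_\varpi(p)\cap T_x$ that meets $B(x,12)$ is
contained in $U$ and is $\delta^2$-protected.
\end{lem}

\begin{proof}
The points of $P\cap\overline B(x,16)$ lie in $U$, hence in $B(p,2)$. So
$\norm{p-x}<14$, and $P$ misses the sphere of radius $16$ about $x$. Being
convex, $P$ lies inside this sphere, and so in $U$. At a vertex $v$ of $P$ we
have $\#S(v)\ge m+1$ by~\eqref{eq:span}. Lemma~\ref{lem:gap} then shows that
$\#S(v)=m+1$ and that $S_{\delta^2}(v)$ contains no other landmark.
\end{proof}

\begin{lem}[Protection on nearby tangent spaces]\label{lem:key}
Let $\sigma\in\D$ and $x\in\M$ with $\sigma\subset B(x,5)$. Then $\sigma$ is
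$t$-power protected at a point of $T_x\cap U$, and its vertices have affinely
independent projections on $T_x$.
\end{lem}

\begin{proof}
Take $c_0\in\vor_\varpi(\sigma)\cap U$ and let $c_1$ be its projection on
$T_x$. Both points lie in $B(x,7)$. By Lemma~\ref{lem:tube}, $c_1\in U$ and
$\norm{c_0-c_1}\le2r$. Since $20r\le t$, Lemma~\ref{lem:power}(3) gives
$\sigma\subseteq S_t(c_1)$.

By Lemma~\ref{lem:bounded}, we may apply Lemma~\ref{lem:cell}(1) to a cell of
$T_x$ that contains $c_1$. This yields $v\in T_x\cap U$ with
$\sigma\subseteq S(v)$, and in particular $v\in B(x,7)$. For $p\in\sigma$, the
cell $\vor_\varpi(p)\cap T_x$ contains $v$, so Lemma~\ref{lem:bounded} applies
to it as well. Lemma~\ref{lem:cell}(2) concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}

We show that both complexes are equal to $\D$.

\paragraph{Step 1: $\del_\varpi(L,T\M)=\D$.}
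For landmarks $q\ne p$ we have $f_q(p)>0\ge f_p(p)$, so the cell
$\vor_\varpi(p)\cap T_p$ contains $p$. By Lemma~\ref{lem:bounded} it lies in
$U$, which gives $\del_\varpi(L,T\M)\subseteq\D$. The reverse inclusion is
Lemma~\ref{lem:key} with $x$ a vertex of $\sigma$.

\paragraph{Step 2: $\D\subseteq\wit_\varpi(L,W)$.}
Let $\sigma\in\D$. By Lemma~\ref{lem:key}, it is $t$-power protected at some
$c\in U$. Put $\eta=\e+r$ and take $w\in W$ with $\norm{w-c}\le\eta$. We use
Lemma~\ref{lem:power}(3) in both directions. If $q\in\sigma$, then
$g_q(w)\le10\eta$. Conversely, if $g_q(w)\le10\eta$, then
$g_q(c)\le20\eta\le t$, so $q\in\sigma$. Thus $\sigma=S_{10\eta}(w)$, and $w$
is a witness of $\sigma$. The same argument applies to every face of $\sigma$.

\paragraph{Step 3: $\wit_\varpi(L,W)\subseteq\D$.}
Let $\sigma\in\wit_\varpi(L,W)$. By Lemma~\ref{lem:power}(1), every $w\in W$
has two landmarks within distance $4$. If $w$ witnesses an edge, both
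endpoints therefore have power at most $16$ at $w$, and lie within
$(16+\frac94)^{1/2}<\frac92$ of $w$. Hence $\Delta(\sigma)<9$.

If $w\in W$ witnesses a face of $\sigma$, that face has a vertex in
$S(w)\subset B(w,2)$. So all these witnesses lie within distance $11$ of a
fixed vertex of $\sigma$. As $11^2\kappa\le r$, their convex hull is contained
in $U$ by Lemma~\ref{lem:tube}(3). It meets $\vor_\varpi(\sigma)$ by
Lemma~\ref{lem:desilva}, so $\sigma\in\D$.\qed

\section{Faithful reconstruction}\label{sec:homeo}

Let $|\D|\subset\R^L$ be the compact set of probability vectors
$a=(a_p)_{p\in L}$ whose support is a simplex of $\D$, and put
$\iota(a)=\sum_pa_pp\in\R^d$. Simplices of $\D$ have diameter less than $4$,
so Lemma~\ref{lem:tube}(3) gives
\begin{equation}\label{eq:close}
 \dist(\iota(a),\M)\le16\kappa<1 .
\end{equation}
Consequently $\pi\circ\iota:|\D|\to\M$ is continuous, and the support of $a$
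lies in $B(\pi(\iota(a)),5)$.

\subsection{Proof of Theorem~\ref{thm:main}(2)}

\begin{lem}[Injectivity]\label{lem:inj}
Let $x\in\M$, and let $a,b\in|\D|$ have their supports in $B(x,5)$. If
$\iota(a)-\iota(b)$ is orthogonal to $T_x$, then $a=b$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\tau$ be the supports of $a$ and $b$. Lemma~\ref{lem:key}
provides $c,c'\in T_x$ with $S(c)=\sigma$ and $S(c')=\tau$. The difference
$g_p(c')-g_p(c)$ equals $2\langle p,c-c'\rangle$ plus a term independent of
$p$. Therefore
\[
 \sum_pa_pg_p(c')+\sum_pb_pg_p(c)
 =\sum_p(a_p-b_p)\bigl(g_p(c')-g_p(c)\bigr)
 =2\langle\iota(a)-\iota(b),\,c-c'\rangle=0 .
\]
All terms on the left are nonnegative, so they all vanish. This says that
$\sigma\subseteq S(c')=\tau$ and $\tau\subseteq S(c)=\sigma$. Now $a$ and $b$
are barycentric coordinates of the same point with respect to the projections
of the vertices of $\sigma$ on $T_x$. These projections are affinely
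independent, so $a=b$.
\end{proof}

\begin{lem}[Surjectivity]\label{lem:surj}
Every $x\in\M$ is of the form $\pi(\iota(a))$ with $a\in|\D|$.
\end{lem}

\begin{proof}
On the disc $T_x\cap\overline B(x,2)\subseteq U$, consider the function
\[
 h(c)=f(c)-\norm{c-x}^2
 =\min_{p\in L}\bigl(f_p(x)-2\langle p-x,\,c-x\rangle\bigr).
\]
By Lemma~\ref{lem:power}(2), $h(x)>-\frac94$, whereas $h<1.03-4$ on the
boundary of the disc. So $h$ attains its maximum at an interior point $c$.

We claim that $x$ is the projection on $T_x$ of some $y\in\conv S(c)$. If not,
separation gives a direction $u$ of $T_x$ with $\langle p-x,u\rangle<0$ for
all $p\in S(c)$, and moving $c$ slightly along $u$ increases $h$. This proves
the claim. Since $S(c)\in\D$, the point $y$ is in the image of $\iota$. Since
$\norm{y-x}<4<R$, R3 gives $\pi(y)=x$.
\end{proof}

If $\pi(\iota(a))=\pi(\iota(b))=x$, then $\iota(a)-\iota(b)$ is orthogonal to
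$T_x$, and Lemma~\ref{lem:inj} gives $a=b$. With Lemma~\ref{lem:surj}, this
shows that $\pi\circ\iota$ is a continuous bijection from a compact space onto
$\M$, hence a homeomorphism. In particular $\iota$ is an embedding.\qed

\subsection{Proof of Theorem~\ref{thm:main}(3)}

\paragraph{Distances and angles.}
The distance bound is~\eqref{eq:close}. Let $\sigma=\{p_0,\dots,p_k\}\in\D$.
By Lemma~\ref{lem:gap}, $\sigma$ is good and $k\le m$. For the angle bound,
let $k\ge1$ and $x=\pi(y)$. Write a unit vector parallel to $\aff\sigma$ as
$u=\sum_{i=1}^kb_i(p_i-p_0)$. Its component orthogonal to the facet opposite
$p_i$ has length $|b_i|D(p_i,\sigma)\le1$. As $\Delta(\sigma)\ge1$, it follows
that $|b_i|\le1/(k\Gamma_0^m)$. By R1, the component of $p_i-p_0$ normal to
$T_x$ has length at most $25\kappa$. So the normal component of $u$ has length
at most $25\kappa/\Gamma_0^m$.

\paragraph{Piecewise linear charts.}
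By Lemma~\ref{lem:inj}, the projection on $T_p$ is injective on the star of a
vertex $p$, and it is affine on each simplex. By part~2 and invariance of
domain, it maps the open star onto an open subset of $T_p$. These maps form a
piecewise linear atlas.

\paragraph{Ambient isotopy.}
Let $x+s(x)$ be the point of $\iota(|\D|)$ that projects to $x\in\M$. Then $s$
is a continuous normal field with $\norm{s}<1$. For $\theta\in[0,1]$ and $n$
normal at $x$ with $\norm n\le2$, put
\[
 \Phi_\theta(x+n)=x+n+\theta\max\{0,1-\norm n/2\}\,s(x),
\]
and let $\Phi_\theta$ fix all other points of $\R^d$. By R3, this is well
defined and jointly continuous. On a whole normal space, the formula is the
identity plus a contraction, and it fixes the vectors with $\norm n\ge2$. It
therefore maps the normal disc of radius $2$ bijectively to itself. Thus
$\Phi_\theta$ is a continuous bijection of $\R^d$ that is the identity outside
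a compact set, hence a homeomorphism. Finally, $\Phi_0$ is the identity and
$\Phi_1(\M)=\iota(|\D|)$.\qed

\section{Conclusion: only ties matter}

Theorem~\ref{thm:main} can replace the structural theorem in the analysis of
the algorithm of~\cite{BDGO17}, whose procedure for computing stable weights
from distances we leave unchanged. The proof also isolates what those weights
must achieve. The identity of the two complexes and the homeomorphism use only
the bound on the number of vertices in Lemma~\ref{lem:gap}. Beyond the proof of
that bound, thickness matters only for the quality of the output simplices and
their angles with the tangent spaces.

\end{document}
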